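# Implications of Heavy Spectator Singlets for the Scale of U(1)′ Breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

We reconsider a non-anomalous $U(1)'$ that is broken radiatively by one standard model singlet, with all soft scalar mass squares positive at the string scale. When the Higgs doublets carry $U(1)'$ charge, a $Z'$ well above 1 TeV is generally held to require fine tuning. We show that it does not. Heavy singlets without Yukawa couplings, which we call spectators, can supply the whole $Z'$ mass while leaving the Higgs mass parameter unchanged at one loop. Apart from its generalization to other fields isolated from the Higgs sector, this is the only way for non-negative scalar masses to do so for all values of the Yukawa couplings. We obtain the two-loop remainder in closed form and bound it independently of the Yukawa couplings. In the $\psi$, $N$ and $\eta$ models of $E_6$, with no added fields and a string-scale coupling $g_U=1$, the tuning due to the $Z'$ falls by factors of at least about 160, 45 and 50. At 1% tuning the allowed $Z'$ mass rises from 1.4–2 TeV to 10–22 TeV. It rises further as the spectator charge decreases.

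## I. Introduction

Semi-realistic string vacua often contain a $U(1)'$ that survives below the string scale. Cvetič and Langacker [1] studied its radiative breaking from positive soft mass squares and found two scenarios. Singlets of opposite charge break it at an intermediate scale. A single singlet $S$ breaks it near the electroweak scale and can generate the $\mu$ term. They concluded that in the second scenario a $Z'$ above about 1 TeV needs excessive fine tuning or unusual charges.

Later work supported this ceiling. The two-doublet analysis of Ref. [2] identified a very small Higgs charge, $|Q_H|\ll|Q_S|$, as the only exception. Studies of $E_6$ models [3,4] found a tree-level tuning proportional to $(Q_H/Q_S)M_{Z'}^2$. The LHC limit on the $Z'_\psi$, for standard decays, is now 4.5 TeV [5]. The established remedies enlarge the symmetry breaking sector, with further vacuum expectation values (VEVs) along a nearly flat direction [6,7] or with a gauge singlet [8].

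Here we keep one $U(1)'$, one singlet VEV, Higgs charges of order one, and positive mass squares at $M_{string}$. We establish the following.

- (i) The soft masses of spectators contribute to $M_{Z'}^2$ at one loop but not to the Higgs mass parameter.
- (ii) Any such cancellation that holds for all Yukawa couplings must operate in the same way, through the $U(1)'$ $D$ tadpole.
- (iii) The remaining tuning is at most the usual one times a loop factor, given in Eq. (13).
- (iv) That factor is proportional to the spectator charge, so no ceiling near 1 TeV follows from the assumptions above.

The spectators must be much heavier at $M_{string}$ than the scalars of the Higgs sector. Result (ii) shows that such a non-universal boundary condition is necessary.

Several ingredients are known. We use the treatment of the Fayet–Iliopoulos (FI) term by Jack and Jones [9]. A large FI term, whether an input [10] or induced by kinetic mixing [11], is known to break a $U(1)$ supersymmetrically. The closest mechanism is that of Ambroso and Ovrut [12], who broke $U(1)_{B-L}$ through the trace term of heavy sneutrinos. In their models the Higgs doublets carry no $B-L$ and $\mu$ is elementary. The two-loop effect of heavy scalars on light ones is also familiar [13,14]. What is new here is the removal of the tuning of Refs. [1–4] for charged Higgs doublets, the uniqueness statement, and the bound on the remainder.

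Section II defines the models. Section III derives the results and applies them to $E_6$ charges. Section IV treats the $\mu$ term, the spectrum and the limits of the analysis, and Section V concludes. The renormalization group equations (RGEs) are solved in the Appendix.

## II. General Features of the Models

The gauge group is that of the standard model (SM) times an anomaly-free $U(1)'$. The latter has coupling $g'$, equal to $g_U$ at $M_{string}$, and charges $Q_i$. We define

$$x_i=Q_i/Q_S,\qquad x_H\equiv x_{H_u}\neq0 .$$

The superpotential is

$$W=y_t\,q\,u^cH_u+\lambda\,SH_uH_d+\sum_a\kappa_a\,SE_a\bar E_a . \tag{1}$$

The exotics $E_a$ are SM multiplets of dimension $n_a$. A *spectator* $X$ is an SM singlet that is charged under $U(1)'$ and absent from $W$.

We neglect the remaining Yukawa couplings in the running. We also neglect $\lambda$ there, since a heavy $Z'$ and a light higgsino require $\lambda\sim10^{-2}$. We take $\mathrm{Tr}(QY)=0$ and no kinetic mixing at $M_{string}$, and relax this at the end of Section III B.

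It is useful to keep the $U(1)'$ $D$ tadpole $\xi$ separate from the soft masses:

$$V=\sum_i m_i^2|\phi_i|^2+\frac{g'^2}{2}\Big(\xi+\sum_iQ_i|\phi_i|^2\Big)^2+V_{\rm rest}. \tag{2}$$

Here $V_{\rm rest}$ contains the $F$ terms, the trilinear terms and the SM $D$ terms. We impose $\xi=0$ and $m_i^2>0$ at $M_{string}$, so no FI term is put in by hand. The running masses used in Refs. [1–4] are

$$\hat m_i^2=m_i^2+g'^2Q_i\,\xi . \tag{3}$$

Completing the square in (2) gives, up to a constant,

$$V=\sum_{i\ne S}\tilde m_i^2|\phi_i|^2+\frac{g'^2Q_S^2}{2}\Big(|S|^2+\sum_{i\neq S}x_i|\phi_i|^2-s^2\Big)^2+V_{\rm rest}, \tag{4}$$

where

$$\tilde m_i^2=m_i^2-x_im_S^2,\qquad s^2=-\frac{\xi}{Q_S}-\frac{m_S^2}{g'^2Q_S^2}.$$

$V_{\rm rest}$ vanishes when only SM singlets have VEVs. If $s^2>0$ and the other singlets have $\tilde m_i^2>0$, the absolute minimum over all singlet directions is therefore $|S|=s$, with the others zero. For $s$ far above the Higgs VEV $v$,

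$$M_{Z'}^2=2g'^2Q_S^2s^2=-2m_S^2-2g'^2Q_S\,\xi . \tag{5}$$

Below $M_{Z'}$ the radial mode of $S$ sets the square in (4) to zero. Up to quartic terms of order $\lambda^2$, what remains is the minimal supersymmetric standard model (MSSM) with soft masses $\tilde m_i^2$ and $\mu=\lambda s$, together with the light singlets.

As in Ref. [1], we take the light doublet to be mostly $H_u$. Its mass parameter is

$$m_{\rm eff}^2=m_{H_u}^2-x_Hm_S^2+\mu^2=-\tfrac12m_h^2, \tag{6}$$

with $m_h=125$ GeV. At fixed quartic coupling, the Barbieri–Giudice sensitivity [15] to a string-scale parameter $p$ is

$$\Delta_p=\Big|\frac{\partial\ln v^2}{\partial\ln p}\Big|=\frac{2}{m_h^2}\Big|\frac{\partial m_{\rm eff}^2}{\partial\ln p}\Big| . \tag{7}$$

We call $\Delta_{Z'}$ the sensitivity to a common rescaling of the soft mass squares responsible for $M_{Z'}$. The term from $\mu^2$ is left out of $\Delta_{Z'}$ and restored in Section IV.

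## III. U(1)′ Symmetry Breaking Scenarios

Equation (5) contains two sources of $Z'$ mass. Only the first of them appears in Eq. (6).

### A. Breaking Due to Yukawa Couplings of the Singlet

For universal masses, $\mathrm{Tr}(Qm^2)\propto\mathrm{Tr}\,Q=0$, and $\xi$ is not generated at one loop. The couplings $\kappa_a$ must then drive $m_S^2$ down to $-M_{Z'}^2/2$. The masses of $S$ and the exotics enter (6) through $m_S^2$, so $\Delta_{Z'}$ takes the value

$$\Delta_0=|x_H|\,\frac{M_{Z'}^2}{m_h^2}. \tag{8}$$

This is the tuning behind the ceiling of Refs. [1–4].

One may try to cancel $m_S^2$ against $m_{H_u}^2$ in (6). The Appendix proves that such a cancellation requires special values of the Yukawa couplings. More precisely:

*Consider one-loop running with any cubic superpotential that contains the top and exotic couplings, has diagonal anomalous dimensions, and has no term containing both $H_u$ and $S$. Suppose non-negative string-scale mass squares contribute nothing to $m_{H_u}^2-x_Hm_S^2$, identically in the Yukawa couplings. Then they vanish for $H_u$, for $S$, and for every field linked to either by a chain of Yukawa couplings. They contribute nothing to $m_S^2$, and can affect $M_{Z'}$ only through $\xi$.*

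Spectators are the simplest fields that are not linked in this way.

### B. Breaking Due to Heavy Spectator Singlets

Let some spectators have soft masses $m_X$ of a common order, well above all other soft terms. Define

$$T_1=\sum_XQ_Xm_X^2,\qquad T_2=\sum_XQ_X^2m_X^2 .$$

Spectators have neither Yukawa couplings nor hypercharge. Their masses therefore do not run at one loop and do not enter the one-loop RGE of any $m_i^2$. They enter only the RGE for $\xi$, Eq. (A2).

The threshold at $m_X$ has the same property. A spectator couples to the light scalars only through the auxiliary field $D=g'^2(\xi+\sum_iQ_i|\phi_i|^2)$. At renormalization scale $\Lambda$ it adds to the potential

$$\frac{(m_X^2+Q_XD)^2}{32\pi^2}\Big[\ln\frac{m_X^2+Q_XD}{\Lambda^2}-\frac32\Big].$$

The term linear in $D$ shifts $\xi$, and the quadratic term renormalizes $g'$. Higher terms are suppressed by $Q_XD/m_X^2$. This ratio is small because $D=-m_S^2/Q_S$ in the vacuum.

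Adding the linear term to the solution of (A2) gives

$$\xi=-\frac{T_1L}{8\pi^2},\qquad L=\ln\frac{M_{string}}{m_X}+\frac12 . \tag{9}$$

For $Q_ST_1>0$ the symmetry is broken. Dropping the small term $m_S^2$ in (5), we find

$$M_{Z'}^2=\frac{g'^2L}{4\pi^2}\,Q_ST_1\simeq\frac{2}{b}\Big(1-\frac{g'^2}{g_U^2}\Big)Q_ST_1,\qquad b=\mathrm{Tr}\,Q^2 . \tag{10}$$

The second form uses (A3).

Since $\xi$ is absent from every $\tilde m_i^2$, **the spectators give $\Delta_{Z'}=0$ at one loop.** This holds for any charges, any Yukawa couplings and any $\tan\beta$.

In the variables (3), the mass square $\hat m_S^2$ runs from a positive value to about $-M_{Z'}^2/2$, as usual in radiative breaking. Meanwhile $\hat m_{H_u}^2$ acquires the term $x_H\hat m_S^2$, which cancels the $D$-term contribution of $\langle S\rangle$. An analysis that treats these two low-energy masses as independent would count this as tuning. They are not independent, because both are proportional to the same $\xi$, in a ratio fixed by the charges.

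Kinetic mixing does not spoil the cancellation. Diagonalizing the two Abelian $D$ terms replaces $Q_i$ by $Q_i+\delta\,Y_i$, and $\xi$ by $\xi+\delta\,\xi_Y$, for some number $\delta$. Spectators do not generate the hypercharge tadpole $\xi_Y$, and (4) keeps its form.

### C. The Two-Loop Remainder

At two loops the spectators feed each $m_i^2$ in proportion to $Q_i^2T_2$. In the absence of Yukawa couplings the accumulated shift would be $-x_i^2\sigma$. The Appendix gives

$$\sigma=\frac{g'^2g_U^2L}{32\pi^4}\,Q_S^2T_2=\frac{g_U^2}{8\pi^2}\,Q_S\bar Q\;M_{Z'}^2,\qquad \bar Q\equiv\frac{T_2}{T_1}. \tag{11}$$

The logarithm and the number of spectators have cancelled in the last form. If the heavy spectators share one charge, $\bar Q$ is that charge.

With the Yukawa couplings included, write the shifts as $\delta m_{H_u}^2=-\sigma u_H$ and $\delta m_S^2=-\sigma u_S$. Then (6) changes by $-\sigma C$, where $C=u_H-x_Hu_S$. For arbitrary running $y_t$ and $\kappa_a$, the Appendix proves

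$$\tfrac12\big(x_H^2-x_q^2-x_{u^c}^2\big)\le u_H\le x_H^2,\qquad -\max_a\big(x_{E_a}^2+x_{\bar E_a}^2\big)\le u_S\le1 . \tag{12}$$

Inserting the shift in (7) gives the main result:

$$\boxed{\;\Delta_{Z'}=\frac{g_U^2\,Q_S\bar Q}{4\pi^2}\,|C|\,\frac{M_{Z'}^2}{m_h^2}=\frac{g_U^2\,Q_S\bar Q}{4\pi^2}\,\Big|\frac{C}{x_H}\Big|\,\Delta_0\;} \tag{13}$$

The one-loop cancellation is an identity in the dimensionless couplings. Sensitivities to $y_t$, $\kappa_a$ and $g_U$ therefore also carry the small factor $\sigma$ in place of $M_{Z'}^2$.

Positivity of the masses fixes the best choice of spectators. Take $Q_S>0$, and let $Q_{\min}$ be the smallest positive spectator charge. Then

$$T_1\le\sum_{Q_X>0}Q_Xm_X^2\le \frac{T_2}{Q_{\min}} .$$

Hence $\bar Q\ge Q_{\min}$, with equality when only spectators of that charge are heavy.

### D. Illustration with E₆ Charges

Three $\mathbf{27}$'s of $E_6$ cancel all anomalies and have $\mathrm{Tr}(QY)=0$ and $b=9$. We use the charges of Table I of Ref. [4]:

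$$Q=Q_\chi\cos\theta+Q_\psi\sin\theta .$$

The $\psi$ model has $\theta=\pi/2$, the $N$ model has $\theta=\theta_N=\arctan\sqrt{15}$, and $Q_\eta=\sqrt{3/8}\,Q_\chi-\sqrt{5/8}\,Q_\psi$.

The exotics are three pairs of color triplets and two pairs of doublets. The spectrum already contains candidate spectators, namely three right-handed neutrino superfields $N^c$ and two inert copies of $S$. No singlet has charge opposite to that of $S$.

For the numerical entries we take $g_U=1$, because the one-loop color beta function vanishes for this spectrum and $g_3\simeq1$ at a few TeV. We also take $L=31$, corresponding to $M_{string}\simeq5\times10^{17}$ GeV. Then $g'^2\simeq0.22$, and (10) reads $M_{Z'}^2\simeq0.173\,Q_ST_1$. The table evaluates (8), (10), (12) and (13), always using the least favorable value of $C$.

| | $\psi$ | $N$ | $\eta$ |
|---|---|---|---|
| $x_H$ | $-1/2$ | $-2/5$ | $-4/5$ |
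| $x_q=x_{u^c}$ | $1/4$ | $1/5$ | $2/5$ |
| $x_E,\ x_{\bar E}$ | $-\frac12,-\frac12$ | $-\frac25,-\frac35$ | $-\frac45,-\frac15$ |
| Heavy spectators | three $N^c$ | two inert singlets | three $N^c$ |
| $Q_S\bar Q$ | $1/6$ | $5/8$ | $5/12$ |
| Range of $C$ | $[-\frac3{16},\frac34]$ | $[-\frac{21}{125},\frac{14}{25}]$ | $[-\frac{48}{125},\frac{36}{25}]$ |
| $g_U^2\,\Delta_0/\Delta_{Z'}$ at least | $16\pi^2$ | $32\pi^2/7$ | $16\pi^2/3$ |
| $m_X/M_{Z'}$ | 3.4 | 2.15 | 2.15 |
| $\Delta_0$ at 5 TeV | 800 | 640 | 1280 |
| $\Delta_{Z'}$ at 5 TeV, at most | **5.1** | **14.2** | **24.4** |
| $M_{Z'}$ at $\Delta_0=100$ | 1.8 TeV | 2.0 TeV | 1.4 TeV |
| $\Delta_{Z'}\le100$ up to | **22 TeV** | **13 TeV** | **10 TeV** |

The masses in the last row scale as $1/g_U$.

The vacuum (4) also requires $\tilde m_i^2>0$ for the squarks, sleptons and other light singlets. The spectators shift these only by amounts of order $\sigma$. For a 10 TeV $Z'_\psi$, $\sqrt\sigma\simeq460$ GeV, which ordinary soft terms easily exceed.

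Fields without large Yukawa couplings can be lifted by their own positive boundary masses. This leaves (6) unchanged at one loop, provided $\mathrm{Tr}(Ym^2)=0$. The stops are lifted by the gluino, as in the MSSM, and the exotics have supersymmetric masses $\kappa_as$.

The entries in the table are not the largest possible. In the $E_6$ family,

$$Q_{N^c}=\sqrt{2/3}\,\sin(\theta-\theta_N).$$

Let the sneutrinos be the heavy spectators, and let $\theta$ approach $\theta_N$ from above. Then $x_H\to-2/5$, while $\bar Q\to0$. By (13), $\Delta_{Z'}/\Delta_0\to0$. For example, $\theta-\theta_N=0.01$ allows $M_{Z'}$ above 100 TeV with $\Delta_{Z'}\le100$.

Higher loops cannot undo this scaling. At first order in $Q_X$, a spectator loop attaches to the rest of a diagram by a single vector-multiplet line. It is then a $D$ tadpole, which only changes $\xi$, and an FI term cancelled by $\langle S\rangle$ preserves supersymmetry. The induced light soft masses are thus of order $Q_X^2m_X^2$ at every loop order, while $M_{Z'}^2$ is of order $Q_Xm_X^2$.

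At fixed tuning it follows that $M_{Z'}\propto(m_Xm_h)^{1/2}$, up to logarithms. A single singlet can therefore reach into the range between the two scales found in Ref. [1].

## IV. Other Implications

**The $\mu$ term.** The solution of the $\mu$ problem in Ref. [1] is retained. The $U(1)'$ forbids an elementary term, and $\mu=\lambda s$ is generated radiatively. For a 10 TeV $Z'_\psi$ one has $s\simeq18$ TeV, so $\mu=200$ GeV requires $\lambda\simeq0.011$. Any single-singlet model with these masses needs such a coupling, which is technically natural.

Since $\mu^2\propto m_X^2$, the full sensitivity to the spectator masses is at most $\Delta_{Z'}+2\mu^2/m_h^2$. The second term is the usual higgsino tuning, about 5 in this example.

**The spectrum.** In the scenario of Section III A, each scalar receives a $D$-term mass square $x_iM_{Z'}^2/2$. Here the vacuum $D$ term is small, so the squarks and sleptons may lie far below the $Z'$. The $Z'$, a real scalar and a Dirac fermion form a nearly degenerate supermultiplet.

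The $Z$–$Z'$ mixing angle is $(2g'Q_H/G)\,M_Z^2/M_{Z'}^2$ [1], where $G^2=g_2^2+g_Y^2$. Its magnitude is about $2\times10^{-4}$ for a 5 TeV $Z'_\psi$.

**Limits of the analysis.**

- Only the tuning due to the $Z'$ is reduced. The MSSM tuning due to the gluino and the stops remains.
- The soft terms are inputs at $M_{string}$, as in Ref. [1]. We have not constructed a string vacuum with the required hierarchy among them. Equation (11) shows that the hierarchy is stable under the running.
- If the gravitino is as heavy as the spectators, unsuppressed anomaly mediation [16] gives light soft masses of order $10^{-2}m_X$. This is tolerable up to roughly the masses in the table. The small-charge limit requires it to be suppressed.
- We have not studied distant charge or color breaking minima, or the cosmology of the light spectator fermions.

## V. Conclusions

The 1 TeV ceiling on a $Z'$ broken by one singlet applies when Yukawa couplings drive the breaking. It does not follow from radiative breaking with positive soft mass squares. Heavy spectators break the symmetry through the $D$ tadpole, and the Higgs sector feels their masses only at two loops.

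The resulting tuning is given by (13), with the Yukawa-independent bounds (12). For the $\psi$, $N$ and $\eta$ charges, a $Z'$ at 5 TeV costs at most a factor of 5 to 25, in place of 640 to 1280. Masses of 10–22 TeV are compatible with 1% tuning. Present $Z'$ searches therefore do not by themselves make the single-singlet solution of the $\mu$ problem unnatural.

## Appendix

Let $\tau=\ln(M_{string}/\Lambda)$. For each Yukawa coupling $y_a$, let $k_a=y_a^2/8\pi^2$, and let $\Sigma_a$ be the sum of the three soft mass squares in that term.

We use the RGEs of Ref. [13] with the $U(1)'$ tadpole separated as in Ref. [9], Eqs. (2.15), (2.19) and (3.1). The $\xi$ of that reference is $g'$ times ours. The equations are

$$\frac{dm_i^2}{d\tau}=-\sum_ac_{ia}k_a\Sigma_a-x_i^2f+\dots,\qquad f=\frac{8g'^4Q_S^2\,\mathrm{Tr}(Q^2m^2)}{(16\pi^2)^2}, \tag{A1}$$

$$\frac{d\xi}{d\tau}=-\frac{\mathrm{Tr}(Qm^2)}{8\pi^2}+\dots, \tag{A2}$$

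$$\frac{1}{g'^2(\tau)}=\frac{1}{g_U^2}+\frac{b\,\tau}{8\pi^2}. \tag{A3}$$

The coefficients $c_{ia}$ are $(3,1,2)$ for $(H_u,q,u^c)$ and $(n_a,1,1)$ for $(S,E_a,\bar E_a)$.

The omitted one-loop terms in (A1) involve gaugino masses, trilinear couplings and $\mathrm{Tr}(Ym^2)$. By linearity, the first two add contributions independent of $m_X$. The term $f$ is the only two-loop term in (A1) that contains the spectator masses directly.

The Yukawa terms conserve $\mathrm{Tr}(Qm^2)$ and $\mathrm{Tr}(Ym^2)$ by gauge invariance. The term $f$ conserves them because $\mathrm{Tr}\,Q^3=\mathrm{Tr}(YQ^2)=0$. The spectators thus give $\mathrm{Tr}(Qm^2)=T_1$ and no hypercharge tadpole, and we may set $\mathrm{Tr}(Q^2m^2)=T_2$ in $f$.

We keep the leading logarithms at the first non-vanishing order. The corrections are of relative order $1/L$, or of one further loop.

**The source term.** Equation (A3) gives

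$$\int_0^Lg'^4\,d\tau=g_U^2\,g'^2(L)\,L .$$

Hence $\sigma=\int_0^Lf\,d\tau$ is the first form of (11). Dividing by (10) gives the second.

Strictly, the second form carries a factor $g'^2(m_X)/g'^2(M_{Z'})$. It differs from one by at most about 3% in the table, and it stays bounded in the small-charge limit.

By linearity, $u_H$ and $u_S$ are averages of solutions of the source-free equations that start at time $\tau$ from $m_i^2=x_i^2$. The weight in the average is $f\,d\tau/\sigma\geq0$. It is therefore enough to bound those solutions.

- **Yukawa coupling $q\,u^cH_u$.** Here
$$\frac{d\Sigma_t}{d\tau}=-6k_t\Sigma_t,\qquad \frac{d}{d\tau}\Big(m_{H_u}^2-\tfrac12\Sigma_t\Big)=0 .$$
So $\Sigma_t$ stays between zero and its initial value $x_H^2+x_q^2+x_{u^c}^2$. The conserved combination then gives the first bound in (12).

- **Yukawa couplings $SE_a\bar E_a$.** Put $z_a=-(m_{E_a}^2+m_{\bar E_a}^2)$. Then
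$$\frac{dm_S^2}{d\tau}=\sum_an_ak_a\,(z_a-m_S^2),\qquad \frac{dz_a}{d\tau}=2k_a\,(m_S^2-z_a).$$
Every $k_a(\tau)$ is non-negative. The largest of the variables $m_S^2,z_a$ therefore cannot increase, and the smallest cannot decrease. Their initial values are $1$ and $-(x_{E_a}^2+x_{\bar E_a}^2)$, which gives the second bound in (12). The argument also covers couplings that switch off at thresholds.

- **General Yukawa couplings.** We now prove the statement of Section III A, using (A1) at one loop. The hypercharge trace adds a Yukawa-independent shift proportional to $Y_i$. This shift drops out of every $\Sigma_a$ and of $m_S^2$.

  Call a coupling *loaded* if $\Sigma_a>0$ at $M_{string}$, and suppose that a loaded coupling is linked to $H_u$ or $S$. Choose a shortest chain $a_1,\dots,a_n$ in which $a_1$ contains $H_u$ or $S$, neighboring couplings share a field, and $a_n$ is loaded. Set all other couplings to zero and solve (A1) by iteration.

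  A term with $r$ Yukawa vertices contributes to $m_{H_u}^2$ or $m_S^2$ only if its vertices form such a chain of length $r$. By minimality there is no contribution for $1\le r<n$, and only the chosen chain contributes for $r=n$.

  That contribution is $(-1)^n\Sigma_{a_n}(0)$ times an ordered integral of positive functions. Since $a_1$ contains only one of $H_u$ and $S$, it enters $m_{H_u}^2-x_Hm_S^2$ with coefficient $1$ or $-x_H$. The term of order $y^{2n}$ is therefore nonzero, contrary to the hypothesis.

  Every linked coupling thus has $\Sigma_a(0)=0$. Non-negativity forces all mass squares in these couplings to vanish at $M_{string}$. By (A1) the linked $\Sigma_a$ remain zero, and so does $m_S^2$.
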